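\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\Large\bf The Multiplicative Lindley Recursion\\[.5ex] without Boundary Value Problems}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
This note concerns the recursion $W_{i+1}=[V_iW_i+B_i-A_i]^+$. Boxma, L\"opker, Mandjes and Palmowski computed its transform at a geometric time when (i)~$V_i$ is negative, (ii)~$V_i$ is either negative or a fixed positive number, and (iii)~$V_i$ is uniform on $[0,1]$. We derive their formulas from one elementary lemma on the difference of two independent random variables, one of which has a rational transform. No Wiener--Hopf problem has to be solved, and the same computation gives the stationary distribution. We also prove that the linear systems for the unknown constants have exactly one solution, which the original paper left open, and we correct a constant in case (iii).

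\medskip\noindent
{\bf AMS Subject Classification.} Primary: 60K25; Secondary: 90B22.
\end{abstract}

\section{Introduction}

The subject of this note is the Markov chain
\begin{equation}\label{rec}
W_{i+1}=[V_iW_i+Y_i]^+,\qquad Y_i=B_i-A_i,\qquad i=0,1,\dots,
\end{equation}
where $[x]^+=\max\{x,0\}$. For $V_i\equiv1$ it is Lindley's waiting-time sequence. A constant multiplier in $(0,1)$ gives the reflected autoregressive process of \cite{BMR}, the choice $V_i\equiv-1$ gives the alternating service model of \cite{V,VZ}, and random signs are treated in \cite{BV}. Stability for general multipliers was studied by Whitt \cite{Whitt}.

Boxma, L\"opker, Mandjes and Palmowski \cite{BLMP} determine $\sum_i r^i\,\EE\e^{-sW_i}$ in three models. We take as their main result Theorem~7, on the mixed case (Model~II), together with its companion Theorem~5, on negative multipliers (Model~I). Their Theorem~9 deals with uniform multipliers (Model~III). Throughout, numbers and corrections refer to the arXiv version of \cite{BLMP}.

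For each of Models I and II, the proof in \cite{BLMP} introduces a second unknown transform and sets up a Wiener--Hopf boundary value problem. The two sides are glued into an entire function, which growth bounds and Liouville's theorem identify as a polynomial. A root count from queueing theory or a ratio test completes the mixed case, and stationary results follow from an Abelian theorem. Extensions appear in \cite{ABR,D,DF,H}; the treatments known to us, including the recent \cite{D}, keep the Wiener--Hopf method.

Our proof rests on the following observation. If $T$ has a rational transform, then the translates of its density span a finite-dimensional space. This gives the transforms of both $[T-Z]^+$ and $[Z-T]^+$ for every independent $Z\ge0$. A step of \eqref{rec} with a negative multiplier is of the first kind, with $T=B$. A step with a positive multiplier is of the second kind, with $T=A$. The functional equations of all three models, and the linear equations for the constants, can then be read off.

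The translation property is a standard fact about matrix-exponential distributions \cite{BN}. The closest use of it is by Vlasiou \cite{V}, who combines it with a contraction argument for the stationary law when $V_i\equiv-1$; see also \cite{VZ} for the transient case and \cite{C} for overshoots of autoregressive processes. Remark~1 of \cite{BLMP} invokes lack of memory to explain the form of the answer in Model~I. We retain from \cite{BLMP,BMR} the identity \eqref{id} below and the iteration of the functional equation, and from \cite{BLMP} the differential equation for Model~III.

The main contribution is thus a direct proof, whose only tool from complex analysis is the identity theorem. It covers repeated poles and the stationary regime with no extra work. A second contribution has no counterpart in \cite{BLMP}. That paper shows that the constants satisfy certain linear systems, but does not show that these systems have only one solution (see its Remark~2). We prove that they do.

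Section~\ref{prel} contains the notation and the lemma. Sections~\ref{sI}, \ref{sII} and \ref{sIII} derive the results of \cite{BLMP} for Models I, II and III. Section~\ref{suniq} adds uniqueness, and Section~\ref{concl} concludes.

\section{The models and a preliminary lemma}\label{prel}

Let $\{V_i\}$, $\{A_i\}$, $\{B_i\}$ be independent i.i.d.\ sequences with $A_i,B_i\ge0$, and let $W_0=w\ge0$. Let $(V,A,B)$ be a further independent copy of $(V_0,A_0,B_0)$, and put $Y=B-A$. The three choices of multiplier are:
\begin{center}
\begin{tabular}{ll}
Model I:& $V<0$ a.s.;\\
Model II:& $V=a>0$ with probability $p\in(0,1)$, and $V<0$ otherwise;\\
Model III:& $V$ is uniform on $[0,1]$.
\end{tabular}
\end{center}
Write $\Phi_X(s)=\EE\e^{-sX}$ for the Laplace--Stieltjes transform (LST). For fixed $r\in(0,1)$ we seek
\[
U(s)=U_W(r,s)=\sum_{i=0}^\infty r^i\,\Phi_{W_i}(s),\qquad \re s\ge0 .
\]
For $X\ge0$ independent of $(V,A,B)$, let $X'=[VX+Y]^+$ be the result of one step. Let $\overline W=W_\tau$, where $\tau$ is independent of everything else and $\PP(\tau=i)=(1-r)r^i$ for $i\ge0$. Conditioning on $\tau$ gives
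\begin{equation}\label{geo}
\Phi_{\overline W}(s)=(1-r)U(s),\qquad U(s)=\e^{-sw}+\frac r{1-r}\,\Phi_{\overline W'}(s).
\end{equation}
So it suffices to compute the effect of a single step.

Stability in Models I and II is known \cite{Whitt}; we recall Doeblin's argument because it is needed again later. For a finite complex measure $\nu$ on $[0,\infty)$ put $\nu'=\int\PP([Vx+Y]^+\in\cdot\,)\,\nu(\dd x)$. Every law under this integral has an atom at $0$ of size at least $\varepsilon=\PP(V<0)\PP(B\le A)$. This common part cancels when $\nu$ has total mass zero. Hence, in total variation norm,
\begin{equation}\label{doe}
\|\nu'\|\le(1-\varepsilon)\|\nu\|\qquad\text{if }\nu([0,\infty))=0 .
\end{equation}
If $\varepsilon>0$, the contraction principle shows that $W_i$ converges in distribution to a proper limit $W$, and that $W'$ has the same law as $W$.

We say that $T\ge0$ has a \emph{rational LST of degree $n$} if $\Phi_T=N_T/D_T$, where $D_T$ is a monic polynomial of degree $n$ with all zeros in $\re s<0$, and $N_T$ is a polynomial of smaller degree. For a polynomial $D$ we write
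\[
f\equiv g\pmod D
\]
if $(f-g)/D$ has a removable singularity at every zero of $D$. For analytic $f$ and $g$ this is a list of $\deg D$ linear equations: at a zero of multiplicity $k$, the derivatives of orders $0,\dots,k-1$ agree. All formulas are extended by continuity to removable singularities.

\begin{lemma}\label{key}
Let $T,Z\ge0$ be independent, and let $\Phi_T=N/D$ be rational of degree $n$. There is a polynomial $P$ of degree at most $n$ such that, for $\re s\ge0$,
\begin{align}
\Phi_{[T-Z]^+}(s)&=\frac{P(s)}{D(s)},\label{k1}\\
\Phi_{[Z-T]^+}(s)&=1+\frac{N(-s)\Phi_Z(s)-P(-s)}{D(-s)}.\label{k2}
\end{align}
Moreover,
\begin{equation}\label{k3}
P(s)\equiv N(s)\Phi_Z(-s)\pmod{D(s)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the span of the functions $u^k\e^{\sigma u}$ on $u>0$, where $\sigma$ is a zero of $D$ and $k$ is less than its multiplicity. By partial fractions, the Laplace transforms of the members of $\mathcal E$ are exactly the polynomials of degree less than $n$ divided by $D$. In particular $T$ has a density $f\in\mathcal E$. On $(0,\infty)$ the variable $[T-Z]^+$ has density $\EE f(u+Z)$. This again lies in $\mathcal E$, by the binomial theorem and the boundedness of $Z^j\e^{\sigma Z}$. Adding the atom at $0$ gives \eqref{k1}, in fact for $\re s>-\gamma$, where $\gamma=\min|\re\sigma|$.

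Next, take expectations in
\begin{equation}\label{id}
\e^{-s[Z-T]^+}=1+\e^{-sZ}\e^{sT}-\e^{s[T-Z]^+}.
\end{equation}
This gives \eqref{k2} for $0\le\re s<\gamma$, and hence for $\re s\ge0$ by the identity theorem. The left side of \eqref{k2} has no poles in $\re s>0$, which is \eqref{k3}.
\end{proof}

\section{Model I: Negative multipliers}\label{sI}

In this section $V<0$ a.s., $B$ has a rational LST with $D_B(s)=\prod_{j=1}^\ell(s-s_j)$, and $A$ is arbitrary. Put $W_i^*=\min\{V_iW_i+Y_i,0\}$ and $U^*(s)=\sum_{i\ge0} r^i\Phi_{W_i^*}(s)$. The following is \cite[Thms.~5 and 6]{BLMP}.

\begin{theorem}\label{tI}
For $r\in(0,1)$ there is a polynomial $Q(s)=\sum_{k=0}^\ell a_k(r)s^k$ such that
\begin{align}
U(s)&=\e^{-sw}+\frac{Q(s)}{D_B(s)},&&\re s\ge0,\label{I1}\\
U^*(s)&=\frac1{1-r}-\frac{Q(s)}{rD_B(s)}+\frac{N_B(s)}{D_B(s)}\Phi_A(-s)\,\EE U(sV),&&\re s\le0.\label{I2}
\end{align}
Here $a_0(r)=\frac r{1-r}D_B(0)$, and the other coefficients solve the linear system obtained by inserting \eqref{I1} into
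\begin{equation}\label{I3}
Q(s)\equiv rN_B(s)\Phi_A(-s)\,\EE U(sV)\pmod{D_B(s)}.
\end{equation}
If $\PP(B\le A)>0$, then $W_i$ converges in distribution to a proper limit $W$. In that case \eqref{I1} and \eqref{I3} hold for $\Phi_W$ in place of $U$, with $r=1$, the term $\e^{-sw}$ deleted, and $a_0=D_B(0)$.
\end{theorem}

\begin{proof}
We have $X'=[B-Z]^+$ with $Z=A-VX\ge0$. By \eqref{k1} and \eqref{k3}, there is a polynomial $P_X$ of degree at most $\ell$ with
\begin{equation}\label{Istep}
D_B\Phi_{X'}=P_X,\qquad P_X(s)\equiv N_B(s)\Phi_A(-s)\,\EE\Phi_X(sV)\pmod{D_B(s)}.
\end{equation}
Take $X=\overline W$ and $Q=\frac r{1-r}P_X$. Then \eqref{geo} gives \eqref{I1} and \eqref{I3}, and $s=0$ gives $a_0(r)$. Since $(1-r)U^*(s)=\Phi_{[Z-B]^+}(-s)$, formula \eqref{I2} is \eqref{k2}. For the stationary statement take $X=W$ and $Q=P_X$.
\end{proof}

\begin{remark}
For distinct $s_j$, put $b_j=rN_B(s_j)\Phi_A(-s_j)$. Then \eqref{I3} reads
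\[
\sum_{k=0}^\ell a_k(r)s_j^k\Big(1-b_j\,\EE\frac{V^k}{D_B(s_jV)}\Big)=b_j\,\EE\e^{-s_jVw},\qquad j=1,\dots,\ell .
\]
This is system (18) of \cite{BLMP}, with a sign misprint in the last exponent corrected. When poles coincide, so do some of these equations, and the derivatives in \eqref{I3} supply the missing ones.
\end{remark}

\section{Model II: Multipliers of both signs}\label{sII}

Now $V=a>0$ with probability $p\in(0,1)$, and $V<0$ otherwise. Let $V^-$ be an independent variable with the law of $V$ given $V<0$. Both $B$ and $A$ have rational LSTs, with $D_B(s)=\prod_{j=1}^\ell(s-s_j)$ and $D_A(s)=\prod_{i=1}^m(s-t_i)$. Put
\[
D_Y(s)=D_B(s)D_A(-s),\qquad N_Y(s)=N_B(s)N_A(-s),\qquad \Phi_Y=N_Y/D_Y .
\]
On the imaginary axis $|\Phi_Y|\le1$. So for $0\le\theta<1$ the polynomial $D_Y-\theta N_Y$, whose leading term does not depend on $\theta$, has no zero on that axis. By continuity of roots it has $m$ zeros in $\re s>0$, as it does for $\theta=0$. For $\theta=rp$ we call them $\delta_1,\dots,\delta_m$. The following is \cite[Thm.~7]{BLMP} and its stationary version.

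\begin{theorem}\label{tII}
For $r\in(0,1)$ there is a polynomial $Q(s)=\sum_{k=0}^{m+\ell}a_k(r)s^k$ such that, for $\re s\ge0$,
\begin{align}
U(s)&=\frac{D_Y(s)\e^{-sw}+Q(s)}{D_Y(s)-rpN_Y(s)}&&\text{if }a=1,\label{II1}\\
U(s)&=\sum_{h=0}^\infty\Big(\e^{-a^hsw}+\frac{Q(a^hs)}{D_Y(a^hs)}\Big)(rp)^h\prod_{j=0}^{h-1}\Phi_Y(a^js)&&\text{if }a\ne1.\label{II2}
\end{align}
Here $a_0(r)=\frac r{1-r}(1-p)D_Y(0)$. The other coefficients solve the linear system obtained by inserting \eqref{II1} or \eqref{II2} into the $\ell$ equations
\begin{equation}\label{S1}
Q(s)\equiv r(1-p)N_Y(s)\,\EE U(sV^-)\pmod{D_B(s)}
\end{equation}
and the $m$ equations
\begin{align}
Q(s)&\equiv-D_Y(s)\e^{-sw}\pmod{\textstyle\prod_{i=1}^m(s-\delta_i)}&&\text{if }a=1,\label{S2}\\
Q(s)&\equiv-rpN_Y(s)U(as)\pmod{D_A(-s)}&&\text{if }a\ne1.\label{S3}
\end{align}
If $\PP(B\le A)>0$, the same holds for the stationary LST $\Phi_W$ in place of $U$, with $r=1$, all terms containing $w$ deleted, and $a_0=(1-p)D_Y(0)$.
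\end{theorem}

\begin{proof}
With probability $1-p$ the step is $X'=[B-(A-V^-X)]^+$, and with probability $p$ it is $X'=[(aX+B)-A]^+$. Apply \eqref{k1} to the first and \eqref{k2} to the second:
\[
\Phi_{X'}(s)=(1-p)\frac{P_1(s)}{D_B(s)}+p\Big(1-\frac{P_2(-s)}{D_A(-s)}\Big)+p\,\Phi_Y(s)\Phi_X(as),
\]
where $\deg P_1\le\ell$ and $\deg P_2\le m$. Multiplication by $D_Y$ turns the first two terms into a polynomial $P_X$ of degree at most $m+\ell$. The second term contributes a multiple of $D_B$, so \eqref{k3} for $P_1$ yields
\begin{equation}\label{IIstep}
\begin{gathered}
D_Y(s)\Phi_{X'}(s)=P_X(s)+pN_Y(s)\Phi_X(as),\\
P_X(s)\equiv(1-p)N_Y(s)\,\EE\Phi_X(sV^-)\pmod{D_B(s)}.
\end{gathered}
\end{equation}
Take $X=\overline W$ and $Q=\frac r{1-r}P_X$. By \eqref{geo} we obtain \eqref{S1} and
\begin{equation}\label{fe}
D_Y(s)\big(U(s)-\e^{-sw}\big)=Q(s)+rpN_Y(s)U(as).
\end{equation}
This contains \eqref{S3}, and at $s=0$ it gives $a_0(r)$.

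If $a=1$, solving \eqref{fe} gives \eqref{II1}, and \eqref{S2} holds because $U$ has no poles in $\re s>0$. If $a\ne1$, divide \eqref{fe} by $D_Y$ and iterate it $n$ times, for $s$ different from the points $-t_ia^{-h}$, $h\ge0$. This produces the first $n$ terms of \eqref{II2} and the remainder $U(a^ns)\prod_{j<n}\big(rp\,\Phi_Y(a^js)\big)$. The remainder tends to zero, because $U$ is bounded, $rp<1$, and $\Phi_Y(a^js)$ tends to $1$ or $0$.

For the stationary statement take $X=W$ and $Q=P_X$. Since $p<1$, the argument is unchanged.
\end{proof}

\begin{remark}
We have $D_Y(0)=(-1)^{\ell+m}\prod_js_j\prod_it_i$. For simple zeros, \eqref{S1}, \eqref{S2} and \eqref{S3} are equations (32), (34) and (41) of \cite{BLMP}. Equations (42) and (43) there are \eqref{S3} and \eqref{S1} with the series \eqref{II2} written out.
\end{remark}

\section{Model III: Uniform multipliers}\label{sIII}

Here $V$ is uniform on $[0,1]$, $A$ is exponential with rate $\la$, and $B$ is arbitrary with $\EE B<\infty$, as in \cite{BLMP}. For $s>0$ define
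\[
\psi(s)=\frac1s\,\Big|1-\frac s\la\Big|^{\Phi_B(\la)}\exp\int_0^s\Big(\frac{1-\Phi_B(t)}t-\frac{\Phi_B(t)-\Phi_B(\la)}{\la-t}\Big)\dd t .
\]
The integrand is bounded in modulus by $\EE B$. Hence $s\psi(s)\to1$ as $s\downarrow0$, and $\psi(\la)=0$. Also
\[
\frac{\psi'(s)}{\psi(s)}=-\frac{\la\Phi_B(s)}{s(\la-s)},\qquad s\ne\la .
\]

\begin{theorem}\label{tIII}
For $r\in(0,1)$ and $s>0$, $s\neq\la$,
\begin{equation}\label{III1}
U(s)=K(s)+\frac{\la r\Phi_B(s)}{s(\la-s)}\int_\la^sK(u)\Big(\frac{\psi(u)}{\psi(s)}\Big)^r\dd u ,
\end{equation}
where
\begin{equation}\label{III2}
K(s)=\e^{-sw}-\frac{cs}{\la-s},\qquad
c=\int_0^\la\e^{-uw}\psi(u)^r\,\dd u\Big/\int_0^\la\frac{u\,\psi(u)^r}{\la-u}\,\dd u .
\end{equation}
Moreover, $W_i$ converges in distribution to a proper limit $W$. Its LST is the right side of \eqref{III1} with $r=1$ and $K(s)=-p_\infty s/(\la-s)$, where
\[
p_\infty=\PP(W=0)=\Big(\int_0^\la\frac{u\,\psi(u)}{\la-u}\,\dd u\Big)^{-1}.
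\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{key} with $T=A$ and $Z=VX+B$. Taking $s=0$ and $s\to\infty$ in \eqref{k1} shows that $P(s)=\la+s\,\PP(A\le Z)$. So \eqref{k2} reads
\[
\Phi_{X'}(s)=\frac{\la\Phi_B(s)}{s(\la-s)}\int_0^s\Phi_X(v)\,\dd v-\frac s{\la-s}\,\PP(X'=0).
\]
Take $X=\overline W$. Put $I(s)=\int_0^sU(v)\,\dd v$, and define $K$ with $c=\frac r{1-r}\PP(X'=0)$. By \eqref{geo}, $U=K-rI\psi'/\psi$, that is, $(I\psi^r)'=K\psi^r$. The function $I\psi^r$ tends to zero at both $0$ and $\la$. Integrating from $\la$ to $s$ gives \eqref{III1}, and integrating from $0$ to $\la$ gives the value of $c$.

For convergence we iterate backwards, as in \cite{DFr}. With $f_i(x)=[V_ix+Y_i]^+$, the variable $f_0\circ\dots\circ f_{n-1}(w)$ has the law of $W_n$. It differs from its successor by at most $V_0\cdots V_{n-1}(w+B_n)$, and these bounds have summable means. So it converges a.s., and by continuity the limit law is stationary. Now take $X=W$ and $I(s)=\int_0^s\Phi_W(v)\,\dd v$. Then $(I\psi)'=K\psi$ with the stationary $K$. The only change is that $I\psi\to1$ at $0$, so that $\int_0^\la K(u)\psi(u)\,\dd u=-1$.
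\end{proof}

\begin{remark}
This is \cite[Thms.~9 and 10]{BLMP}, except for the transient constant $c$. There it is given as a ratio of integrals over $(\la,\infty)$. The integral in that denominator diverges, since its integrand tends to $1$, and \eqref{III2} corrects this. As a check, take $B=0$ and $w=0$, so that all $W_i$ vanish. Then \eqref{III2} is a ratio of beta integrals equal to $r/(1-r)$, as it should be.
\end{remark}

\section{Models I and II: Uniqueness of the constants}\label{suniq}

We now show that the linear systems determine the constants. A \emph{solution} is a polynomial $\widetilde Q$, with the stated degree bound and constant coefficient, that satisfies the congruences when $U$ is replaced by the function $\widetilde U$ built from $\widetilde Q$ in \eqref{I1}, \eqref{II1} or \eqref{II2}.

In Model~II the individual terms of $\widetilde U$ can have poles in $\re s>0$, so their separate expectations in \eqref{S1} need not exist. The $m$ equations \eqref{S2} or \eqref{S3} are therefore imposed first. The proof shows that they make $\widetilde U$ bounded and analytic, so that \eqref{S1} is well defined.

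\begin{theorem}\label{tU}
Each of the transient and stationary systems in Theorems \ref{tI} and \ref{tII} has exactly one solution.
\end{theorem}

\begin{proof}
Let $\widetilde Q$ be a solution, and put $R=\widetilde Q-Q$ and $H=\widetilde U-U$. In the stationary case read $r=1$ and $U=\Phi_W$. Then $R(0)=H(0)=0$, and $R,H$ satisfy the congruences with the terms containing $w$ deleted.

\smallskip
\emph{Step 1: $H$ is the LST $\Phi_\nu$ of a finite complex measure $\nu$ on $[0,\infty)$.}
In Model~I, $H=R/D_B$. In Model~II with $a=1$, $H=R/(D_Y-rpN_Y)$, and \eqref{S2} cancels the poles $\delta_i$. In both cases $H$ is rational and bounded at infinity, with all poles in $\re s<0$, so partial fractions give $\nu$.

Let $a\ne1$ in Model~II. Then
\begin{equation}\label{H}
H(s)=\sum_{h=0}^\infty\frac{R(a^hs)}{D_Y(a^hs)}(rp)^h\prod_{j<h}\Phi_Y(a^js),
\qquad H(s)=\frac{R(s)+rpN_Y(s)H(as)}{D_Y(s)}.
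\end{equation}
Fix $q\in(rp,1)$. Since $|\Phi_Y|\le1$ on the imaginary axis and $\Phi_Y(\infty)=0$, there are a compact set $C\subset\{\re s>0\}$ and a constant $M$ such that $rp|\Phi_Y|\le q$ and $|R/D_Y|\le M$ on $\{\re s\ge0\}\setminus C$. Locally uniformly in $s\ne0$, the points $a^hs$ lie outside $C$ for all large $h$. So $H$ is meromorphic in $\re s>0$, with poles only among the points $-t_ia^{-h}$, $h\ge0$. It is also continuous up to the imaginary axis away from $0$.

By \eqref{S3} and the second equation in \eqref{H}, no $-t_i$ is a pole. A pole at $s$ would therefore force one at $as$, and then at every $a^hs$, which the location of the poles excludes. So $H$ is analytic. Iterating the same equation until $a^hs$ first enters $C$, or using the series if it never does, gives
\[
|H(s)|\le\frac M{1-q}+\max_C|H| .
\]

On the imaginary axis, $R/D_Y$ is the transform of a finite complex measure $\rho$ on $\mathbb R$, by partial fractions. The $h$-th term of the series is then the transform of a measure of norm at most $(rp)^h\|\rho\|$. So on that axis $H$ is the transform of a finite complex measure $\nu$ on $\mathbb R$. The usual Paley--Wiener argument locates its support: for $z>0$,
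\[
\int_{(-\infty,0)}|x|\,\e^{-z|x|}\,\nu(\dd x)=\frac1{2\pi}\int_{\mathbb R}\frac{H(\ii y)}{(z+\ii y)^2}\,\dd y=0 .
\]
The first equality is Fourier inversion and Fubini's theorem. For the second, the corresponding integral along $\re s=\eta>0$ vanishes by Cauchy's theorem, since $H$ is bounded, and we let $\eta\downarrow0$. By uniqueness of Laplace transforms, $\nu$ vanishes on $(-\infty,0)$. Finally, $H-\Phi_\nu$ has boundary values zero on the imaginary axis away from $0$, so it vanishes identically by Schwarz reflection.

\smallskip
\emph{Step 2: $\nu=0$.}
The measure $\nu$ is a linear combination of probability laws, so \eqref{Istep} or \eqref{IIstep} holds with $\nu,\nu'$ in place of $X,X'$ and some polynomial $P_\nu$. Put $G=H-r\Phi_{\nu'}$. Let $D=D_B$ in Model~I and $D=D_Y$ in Model~II, where the second equation in \eqref{H} holds for $a=1$ as well. Then
\[
DG=R-rP_\nu ,
\]
a polynomial of degree at most $\deg D$. It is divisible by $D_B$, by \eqref{I3} or \eqref{S1}. In Model~II it is also divisible by $D_A(-s)$, because $G$ is analytic in $\re s>0$. So $G$ is constant.

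Both $\nu$ and $\nu'$ have total mass $H(0)=0$, so this constant is $G(0)=0$. Thus $\nu=r\nu'$, and \eqref{doe} gives $\|\nu\|\le r(1-\varepsilon)\|\nu\|$. In every case considered, $r<1$ or $\varepsilon>0$. Hence $\nu=0$, so $H=0$ and $R=0$.
\end{proof}

\section{Concluding remarks}\label{concl}

Lemma~\ref{key} accounts for the assumptions of the three models. A negative multiplier requires a rational LST for $B$, a positive one requires it for $A$, and the mixed case requires both. The order of each linear system is the sum of the degrees involved.

The computation of a single step did not use that the positive multiplier is constant. For an arbitrary law of $V$, equation \eqref{fe} remains true with $pU(as)$ replaced by $\EE[U(sV);V\ge0]$. What is special to Models II and III is that the resulting equation can be solved explicitly. Further solvable cases are studied in \cite{ABR,DF,H}.

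\end{document}
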